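\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\SF}{\mathbf{S}}
\newcommand{\NF}{\mathbf{N}}
\newcommand{\BF}{\mathbf{B}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Coalg}[1]{\mathbf{Coalg}_{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\up}{{\uparrow}}
\newcommand{\norm}{\mathit{norm}}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\xrightarrow{#1}}

\begin{document}

\title{Normalized Coalgebras via Upward Closure}
\author{Claude}
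\date{Autonomous unpublished manuscript}

\begin{abstract}
A symbolic transition system lists a few transitions from which all the others
can be derived. Bonchi and Montanari gave such systems a final semantics by
proving that coalgebras with no redundant transitions (normalized) and
coalgebras closed under derivation (saturated) form isomorphic categories.

We give a short proof of their theorem. Normalizing a set amounts to taking the
minimal elements of its upward closure, and upward closure commutes with
homomorphic images. These two facts show that the normalized functor is a copy
of the saturated one. We also prove directly that a final coalgebra exists and
that it induces both saturated and symbolic bisimilarity.
\end{abstract}

\maketitle

\section*{Introduction}

Two interactive systems are \emph{saturated bisimilar} if they match each
other's moves while an observer keeps placing them in new contexts. The
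quantification over contexts makes this equivalence a congruence, but also makes
it expensive to check. A \emph{symbolic} transition system records only some
pairs of a context and a move, and leaves the rest to an inference system. The
asynchronous $\pi$-calculus and open Petri nets can both be treated in this way
\cite{BM08,BM11}.

Bonchi and Montanari \cite{BM11} model the two points of view by endofunctors
$\SF$ and $\NF$ on a category of algebras. An $\SF$-coalgebra has all derivable
transitions, and an $\NF$-coalgebra has no redundant ones. Their main theorem
states that, when derivation is well founded, $\Coalg{\SF}$ and $\Coalg{\NF}$
are isomorphic. It follows that saturated bisimilarity is the kernel of a final
morphism between normalized coalgebras.

The obstacle is that normalization does not commute with homomorphisms, since
merging two states can make a transition redundant. For this reason $\NF$
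normalizes again after every homomorphism and every context, and it is not even
obvious that $\NF$ is a functor. The proof in \cite[Appendix~E]{BM11} meets the
obstacle directly. By following redundant transitions through nested
normalizations, it shows that the inner ones can be dropped. It then verifies
that $\NF$ is a functor, and that normalization and saturation are
homomorphisms, mutually inverse, and natural.

\medskip

We avoid nested normalizations altogether. View derivation as a preorder, and
write $\up A$ for the upward closure of a set $A$ of transitions and $h[A]$ for
its image under a homomorphism. Then
\[
  \norm(A)=\min\up A \qquad\text{and}\qquad \up h[A]=h[\up A].
\]
The first identity holds in any preorder, and the second can be read off the
format of the inference rules. Together they give
\[
  \NF(h)(A)=\norm(h[A])=\min h[\up A].
\]
So $\NF(h)$ is $\SF(h)$ conjugated by the inverse bijections $\up$ and $\min$.
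The same is true of the action of contexts. All the verifications concerning
$\NF$ are thereby replaced by transport of structure.

The second identity also shortens the rest of the theory. In \cite{BM11} the
final coalgebra is obtained from a third functor, a lifting theorem, a covariety
and a factorization system. Here it is found inside the final coalgebra of
ordinary transition systems. One cycle of three implications then identifies its
kernel with both saturated and symbolic bisimilarity.

Section~\ref{sec:ex} shows the obstacle on an example.
Sections~\ref{sec:sem} and~\ref{sec:coalg} fix the definitions, and
Section~\ref{sec:main} states the results. Complete proofs are given in the
appendices and use no result of \cite{BM11}.

\medskip\noindent\textbf{Previous works.}
The framework comes from \cite{BM08}. Normalized coalgebras first appeared in
\cite{BM07}, and the isomorphism theorem is from \cite{BM09a,BM11}; we know of
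no later proof. The results below are thus due to Bonchi and Montanari. So are
the observations that saturation undoes normalization and that homomorphisms
preserve and reflect derivations, which is what our second identity expresses.
Our contribution is the shorter route from these observations to the theorem.
Other sources are discussed in Section~\ref{sec:concl}.

\section{A Words Calculus}\label{sec:ex}

We borrow the smallest example of \cite{BM11}. Processes are given by
$p::=\mathbf 0\mid w.p\mid p+p$, where $w$ is a word over $\{a,b\}$. A state
$u\rhd p$ pairs a word with a process. It moves to $u\rhd p'$ if $p$ has a
summand $w.p'$ with $w$ a prefix of $u$. Contexts are also words, and $v$ sends
$u\rhd p$ to $uv\rhd p$. Say that a state $s$ has the transition $(v,s')$ if
$v(s)$ moves to $s'$. A longer word enables at least the same moves, so $(v,s')$
\emph{derives} $(vw,w(s'))$ for every $w$.

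The state $\varepsilon\rhd(a.ab.\mathbf 0+ab.\varepsilon.\mathbf 0)$ has
infinitely many transitions. All of them derive from
\[
  t_1=(a,\ a\rhd ab.\mathbf 0)\qquad\text{or}\qquad
  t_2=(ab,\ ab\rhd\varepsilon.\mathbf 0),
\]
and neither of these derives the other. However, $ab\rhd ab.\mathbf 0$ and
$ab\rhd\varepsilon.\mathbf 0$ behave alike: in every context they make one move
and stop. Let $h$ be a map that commutes with contexts and merges these two
states. Since $t_1$ derives $(ab,\ ab\rhd ab.\mathbf 0)$, the image of $t_1$
derives the image of $t_2$. Thus $h$ creates a redundancy. By contrast, the
image of the whole infinite set is still closed under derivation.

\section{Saturated and Symbolic Semantics}\label{sec:sem}

This section and the next contain background only. Composition is written in
diagrammatic order, so $c;d$ is $c$ followed by $d$.

\subsection{Saturated Semantics}
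Let $\C$ be a small category, whose objects are called \emph{sorts} and whose
arrows are called \emph{contexts}. An \emph{algebra} $\Y$ is a functor
$\C\to\Set$. It consists of a set $Y_i$ of states for each sort $i$ and an
operator $y\mapsto d(y)$ for each context $d$. We take the sets $Y_i$ to be
disjoint. \emph{Homomorphisms} are natural transformations, and $\Alg$ is the
resulting category. Relations on states are always assumed to relate only states
of the same sort.

\begin{defi}[Context Interactive System]
A \emph{context interactive system} $\I=\langle\C,\X,O,\mathit{tr}\rangle$
consists of a small category $\C$, an algebra $\X$, a set $O$ of observations,
and an $O$-labelled transition relation $\mathit{tr}$ on the states of $\X$,
written $p\tr{o}p'$.
\end{defi}

\begin{defi}[Saturated Bisimilarity]
A \emph{saturated bisimulation} is a symmetric relation $R$ on $\X$ such that
$pRq$ implies:
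\begin{itemize}
\item $c(p)\,R\,c(q)$ for every context $c$ that applies to $p$;
\item if $p\tr{o}p'$, then $q\tr{o}q'$ for some $q'$ with $p'Rq'$.
\end{itemize}
The union of all saturated bisimulations is denoted by $\sim^S$.
\end{defi}

For any algebra $\Y$, let $\Tr_i(\Y)$ be the set of \emph{transitions}
$(c,o,y)$, where $c$ is a context with source $i$, $o\in O$, and $y$ is a state
of any sort. For a set $A$ of such triples, a function $h$ on states and a
context $d$, put
\[
  h[A]=\{(c,o,h(y))\mid (c,o,y)\in A\},\qquad
  d^{-1}A=\{(c,o,y)\mid (d;c,o,y)\in A\}.
\]
The \emph{saturated transition system} of $\I$ is
$\alpha(p)=\{(c,o,q)\mid c(p)\tr{o}q\}$. Since $c(d(p))=(d;c)(p)$, it satisfies
\begin{equation}\label{eq:alpha}
  \alpha(d(p))=d^{-1}\alpha(p).
\end{equation}

\subsection{Symbolic Semantics}
A \emph{rule} $\langle e,o,o',e'\rangle$ consists of two contexts and two
observations. It is read as ``from $p\tr{o}q$ infer $e(p)\tr{o'}e'(q)$''. An
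\emph{inference system} is a set $T$ of rules. Let $\Phi(T)$ be the least set
that contains $T$ and all rules $\langle id_i,o,o,id_j\rangle$, and in which
$\langle e,o,o',e'\rangle$ and $\langle f,o',o'',f'\rangle$ yield
$\langle e;f,\,o,\,o'',\,e';f'\rangle$ whenever both composites exist.

\begin{defi}[Derivation]\label{def:der}
On $\Tr_i(\Y)$, the relation $\vdash$ consists of the pairs
\[
  (c,o,y)\ \vdash\ (c;e,\,o',\,e'(y))
\]
where $\langle e,o,o',e'\rangle\in\Phi(T)$ and the right-hand side is defined.
\end{defi}

The closure properties of $\Phi(T)$ make $\vdash$ a preorder. We write
$t\equiv t'$ if each of $t,t'$ derives the other, and $t\prec t'$ if
$t\vdash t'$ but $t'\nvdash t$. The \emph{saturation} of $A$ is its upward
closure
\[
  \sat(A)=\up A=\{t'\mid t\vdash t'\text{ for some }t\in A\},
\]
and $A$ is \emph{saturated} if $\up A=A$.

\begin{defi}[Symbolic Bisimilarity]
A \emph{symbolic transition system} $\beta$ assigns to each $p\in X_i$ a set
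$\beta(p)\subseteq\Tr_i(\X)$ with
\[
  \up\beta(p)=\alpha(p).
\]
(The two inclusions are soundness and completeness of $\beta$ and $T$.) A
\emph{symbolic bisimulation} is a symmetric relation $R$ such that, whenever
$pRq$ and $(c,o,p')\in\beta(p)$, there is $(c,o,q')\in\up\beta(q)$ with $p'Rq'$.
The union of all symbolic bisimulations is denoted by $\sim^{SYM}$.
\end{defi}

We call $T$ \emph{sound} for $\I$ if every $\alpha(p)$ is saturated. In that
case $\alpha$ is itself a symbolic transition system.

\section{Coalgebras over Sets and over Algebras}\label{sec:coalg}

A \emph{coalgebra} for an endofunctor $\BF$ is a pair $\langle Y,\gamma\rangle$
with $\gamma:Y\to\BF(Y)$. A \emph{$\BF$-morphism} from $\langle Y,\gamma\rangle$
to $\langle Y',\gamma'\rangle$ is an arrow $h:Y\to Y'$ with
$\gamma;\BF(h)=h;\gamma'$. These form the category $\Coalg{\BF}$. When the base
category is $\Alg$, both $\gamma$ and $h$ have to be homomorphisms.

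We import one standard fact about ordinary transition systems, in which
$\mathbf P_c$ denotes the countable powerset functor. It is not needed for the
isomorphism theorem itself.

\begin{prop}[From \cite{Bar93,Rut00}]\label{prop:lts}
For all sets $K$ and $L$, the endofunctor $K\times\mathbf P_c(L\times-)$ on
$\Set$ has a final coalgebra, and its structure map is a bijection.
\end{prop}

\section{Coalgebraic Symbolic Semantics}\label{sec:main}

Fix $\I$ and $T$. As in \cite{BM11}, $\C$ has countably many arrows and each
state of $\X$ has countably many outgoing transitions. The definitions there
also take saturation to be a map on countable sets, so we assume that $\up A$ is
countable whenever $A$ is. This is automatic if $O$ is countable, or if rules
never change the observation, as in all three examples of \cite{BM11}.
Remark~\ref{rem:count} shows that the theorem needs it.

\subsection{Saturated Coalgebras}\label{sec:sat}

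For a context $d$, the \emph{extended derivation}
$(c,o,y)\vdash^d(c',o',y')$ of \cite{BM11} holds if some rule
$\langle e,o,o',e'\rangle\in\Phi(T)$ has $c;e=d;c'$ and $e'(y)=y'$.

\begin{defi}[Saturated Functor]
The elements of sort $i$ of $\SF(\Y)$ are the countable saturated subsets of
$\Tr_i(\Y)$. Contexts and homomorphisms act by
\[
  d_{\SF}(A)=\{t'\mid t\vdash^d t'\text{ for some }t\in A\},\qquad
  \SF(h)(A)=h[A].
\]
\end{defi}

By Definition~\ref{def:der}, $t\vdash^d(c',o',y')$ says exactly that
$t\vdash(d;c',o',y')$. Hence, for every set $A$, saturated or not,
\begin{equation}\label{eq:d}
  d_{\SF}(A)=d^{-1}(\up A).
\end{equation}
We need no further property of extended derivations. The next lemma is the only
place where the format of the rules matters.

\begin{lem}\label{lem:comm}
Let $A\subseteq\Tr_i(\Y)$ and let $d$ be a context with source $i$.
\begin{enumerate}
\item $h[\up A]=\up h[A]$ for every homomorphism $h$ out of $\Y$.
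\item $h[d^{-1}A]=d^{-1}h[A]$ for every function $h$ on the states of $\Y$.
\item If $A$ is saturated, then so is $d^{-1}A$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:functor}
$\SF$ is an endofunctor on $\Alg$.
\end{prop}

Forgetting its operators turns an $\SF$-coalgebra into an ordinary transition
system. The behaviours of all these systems, taken together, form a final
$\SF$-coalgebra.

\begin{prop}\label{prop:final}
$\Coalg{\SF}$ has a final object.
\end{prop}

\begin{prop}\label{prop:kernel}
Let $\beta$ be a symbolic transition system. Then $\langle\X,\alpha\rangle$ is
an $\SF$-coalgebra, and for states $p,q$ of the same sort the following are
equivalent:
\begin{enumerate}
\item[(a)] $p\sim^S q$;
\item[(b)] $p\sim^{SYM}q$;
\item[(c)] some $\SF$-morphism out of $\langle\X,\alpha\rangle$ identifies $p$
and $q$.
\end{enumerate}
\end{prop}

The equivalence does not depend on countability. If $\SF$ is formed from all
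saturated sets, the same proof gives ${\sim^S}={\sim^{SYM}}$ for an arbitrary
context interactive system. This is the theorem of \cite{BM08} recalled in
\cite[Section~4]{BM11}.

\subsection{Normalized Coalgebras}\label{sec:norm}

\begin{defi}[Normalization]
Let $A\subseteq\Tr_i(\Y)$. An element $t\in A$ is \emph{redundant} in $A$ if
$u\prec t$ for some $u\in A$. We write $\min A$ for the set of elements of $A$
that are not redundant in $A$. The set $A$ is \emph{normalized} if $A=\min A$
and $A$ is closed under $\equiv$. The \emph{normalization} of $A$ is
\[
  \norm(A)=\{t\mid t\equiv a\text{ for some }a\in\min A\}.
\]
The system $\I$ is \emph{normalizable} with respect to $T$ if $\prec$ has no
infinite descending chain in any $\Tr_i(\Y)$.
\end{defi}

\begin{defi}[Normalized Functor]
The elements of sort $i$ of $\NF(\Y)$ are the countable normalized subsets of
$\Tr_i(\Y)$. Contexts and homomorphisms act by
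\[
  d_{\NF}(A)=\norm(d_{\SF}(A)),\qquad \NF(h)(A)=\norm(h[A]).
\]
\end{defi}

We do not check at this point that these data form a functor, since that will
come with the isomorphism. All we need is a fact about preorders.

\begin{lem}\label{lem:order}
Every $A\subseteq\Tr_i(\Y)$ satisfies $\norm(A)=\min\up A$. If $\prec$ is well
founded, then $\up$ and $\min$ are mutually inverse bijections between the
normalized and the saturated subsets of $\Tr_i(\Y)$.
\end{lem}

\subsection{Isomorphism Theorem}\label{sec:iso}

The main theorem follows from Lemma~\ref{lem:comm},
Proposition~\ref{prop:functor} and Lemma~\ref{lem:order} alone.

\begin{thm}\label{thm:iso}
Let $\I$ be normalizable with respect to $T$. Then $\NF$ is an endofunctor on
$\Alg$, and $\norm:\SF\Rightarrow\NF$ and $\sat:\NF\Rightarrow\SF$ are mutually
inverse natural isomorphisms. The functor that sends $\langle\Y,\gamma\rangle$
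to $\langle\Y,\gamma;\norm\rangle$ and leaves morphisms unchanged is an
isomorphism of categories
\[
  \Coalg{\SF}\;\cong\;\Coalg{\NF}.
\]
\end{thm}

\begin{cor}\label{cor:main}
Let $\I$ be normalizable with respect to $T$. Then $\Coalg{\NF}$ has a final
object. If $T$ is sound, the kernel of the final morphism from
$\langle\X,\alpha;\norm\rangle$ is $\sim^S$. For every symbolic transition
system $\beta$ we have $\beta;\norm=\alpha;\norm$, and this kernel is also
$\sim^{SYM}$.
\end{cor}

\begin{rem}\label{rem:count}
The theorem fails if countable sets may have uncountable saturations. Let $\C$
have a single arrow, let $O=\omega_1$, and take the rules
$\langle id,o,o',id\rangle$ for $o<o'$. Then $\prec$ is well founded. The only
countable saturated set is empty, so $\Coalg{\SF}\cong\Set$. The one-state
$\NF$-coalgebras $x\mapsto\{(id,o,x)\}$ are pairwise non-isomorphic, and each
receives at most one morphism from any object. Up to isomorphism, $\Set$ has
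only two objects with this property.

The restriction is only one of size. All our proofs remain valid if
``countable'' is read throughout as ``of cardinality at most $\kappa$'' for an
infinite $\kappa$, and the assumptions on size always hold for large $\kappa$.
\end{rem}

\section{Conclusions and related works}\label{sec:concl}

Normalized coalgebras are saturated coalgebras in which each set of transitions
is represented by its minimal elements. The two absorption laws at the centre of
the original proof,
\[
  \norm(h[\norm A])=\norm(h[A]),\qquad
  \norm(d_{\SF}(\norm A))=\norm(d_{\SF}(A)),
\]
now become consequences. Indeed $\norm(h[A])=\min h[\up A]$ and
$d_{\SF}(A)=d^{-1}(\up A)$ depend only on $\up A$, and $\up\norm A=\up A$. The
first law is what lets the minimization algorithm of \cite{BM09b} run on $\beta$
without normalizing it beforehand \cite[Section~8]{BM11}. We have not revisited
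that algorithm, or its adaptation to concurrent constraint programming
\cite{ABPV12}.

The correspondence between antichains and upward closed sets is classical
\cite{DP02}. Caltais \cite{Cal13} uses its dual, as an isomorphism of
semilattices, in a coalgebraic account of must testing.
Lemma~\ref{lem:comm}(1) resembles the preservation of downsets under which
Brengos \cite{Bre13} identifies two definitions of weak bisimulation.

The final saturated coalgebra is a union of images in \cite{BM11} too, but there
the union is taken among structured coalgebras, using \cite{CGH01} and
\cite{Kur00}. We take it among sets and define the operators afterwards. The
idea of reading operators off behaviours goes back to the bialgebraic semantics
of Turi and Plotkin \cite{TP97}. The quotient argument in
Proposition~\ref{prop:kernel} adapts the precongruences of Aczel and Mendler
\cite{AM89}.

\begin{thebibliography}{99}

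\bibitem{AM89} P.~Aczel and N.~Mendler. A final coalgebra theorem. In
\emph{Category Theory and Computer Science}, LNCS 389, 1989.

\bibitem{ABPV12} A.~Aristiz\'abal, F.~Bonchi, L.~Pino and F.~D.~Valencia.
Partition refinement for bisimilarity in CCP. arXiv:1212.1548, 2012.

\bibitem{Bar93} M.~Barr. Terminal coalgebras in well-founded set theory.
\emph{Theoret. Comput. Sci.} 114:299--315, 1993.

\bibitem{BM07} F.~Bonchi and U.~Montanari. Coalgebraic models for reactive
systems. In \emph{CONCUR}, LNCS 4703, 2007.

\bibitem{BM08} F.~Bonchi and U.~Montanari. Symbolic semantics revisited. In
\emph{FoSSaCS}, LNCS 4962, 2008.

\bibitem{BM09a} F.~Bonchi and U.~Montanari. Coalgebraic symbolic semantics. In
\emph{CALCO}, LNCS 5728, 2009.

\bibitem{BM09b} F.~Bonchi and U.~Montanari. Minimization algorithm for symbolic
bisimilarity. In \emph{ESOP}, LNCS 5502, 2009.

\bibitem{BM11} F.~Bonchi and U.~Montanari. Symbolic and asynchronous semantics
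via normalized coalgebras. \emph{Log. Methods Comput. Sci.} 7(2:7):1--53, 2011.
arXiv:1103.0437.

\bibitem{Bre13} T.~Brengos. An algebraic approach to weak and delay bisimulation
in coalgebra. arXiv:1302.4856, 2013.

\bibitem{Cal13} G.~Caltais. \emph{Coalgebraic Tools for Bisimilarity and
Decorated Trace Semantics}. PhD thesis, Radboud University Nijmegen, 2013.
arXiv:1502.02910.

\bibitem{CGH01} A.~Corradini, M.~Gro{\ss}e-Rhode and R.~Heckel. A coalgebraic
presentation of structured transition systems. \emph{Theoret. Comput. Sci.}
260:27--55, 2001.

\bibitem{DP02} B.~A.~Davey and H.~A.~Priestley. \emph{Introduction to Lattices
and Order}. Second edition, Cambridge University Press, 2002.

\bibitem{Kur00} A.~Kurz. \emph{Logics for Coalgebras and Applications to
Computer Science}. PhD thesis, LMU M\"unchen, 2000.

\bibitem{Rut00} J.~J.~M.~M.~Rutten. Universal coalgebra: a theory of systems.
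\emph{Theoret. Comput. Sci.} 249:3--80, 2000.

\bibitem{TP97} D.~Turi and G.~Plotkin. Towards a mathematical operational
semantics. In \emph{LICS}, 1997.

\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:sat}}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
Whether a rule applies to $(c,o,y)$ depends only on the target of $c$, on $o$,
and on the sort of $y$.

(1) The same rules therefore apply to $(c,o,y)$ and to $(c,o,h(y))$. The results
correspond under $h$, because $e'(h(y))=h(e'(y))$.

(2) Both sides equal $\{(c,o,h(y))\mid(d;c,o,y)\in A\}$.

(3) Let $(c,o,y)\in d^{-1}A$ derive $(c;e,o',e'(y))$. The same rule takes
$(d;c,o,y)\in A$ to $(d;c;e,o',e'(y))$. This lies in $A$, so
$(c;e,o',e'(y))\in d^{-1}A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:functor}]
By \eqref{eq:d}, $d_{\SF}$ acts on saturated sets as $d^{-1}$. It preserves
saturation by Lemma~\ref{lem:comm}(3), and countability because $\C$ is
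countable. As $id^{-1}A=A$ and $(d;e)^{-1}A=e^{-1}(d^{-1}A)$, $\SF(\Y)$ is an
algebra. The map $\SF(h)$ preserves saturation by Lemma~\ref{lem:comm}(1) and
commutes with the operators by Lemma~\ref{lem:comm}(2). Finally, taking images
respects identities and composition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:final}]
Let $\BF=K\times\mathbf P_c(L\times-)$, where $K$ is the set of sorts and $L$ is
the set of pairs of a context and an observation. Let
$\langle Z,\langle\sigma,\zeta\rangle\rangle$ be the final $\BF$-coalgebra of
Proposition~\ref{prop:lts}. Each $\SF$-coalgebra $\langle\Y,\gamma\rangle$ gives
the $\BF$-coalgebra $y\mapsto(\text{sort of }y,\ \gamma(y))$. Write $\sem{-}$
for its unique morphism into $Z$, and $\sem{A}$ for the image of a set $A$ of
transitions. Thus $\sigma\sem{y}$ is the sort of $y$, and
$\zeta\sem{y}=\sem{\gamma(y)}$. Since $\gamma$ is a homomorphism,
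Lemma~\ref{lem:comm}(2) gives
\begin{equation}\label{eq:fin}
  \zeta\sem{d(y)}=\sem{d^{-1}\gamma(y)}=d^{-1}\zeta\sem{y}.
\end{equation}

Let $F_i\subseteq Z$ consist of all $\sem{y}$, where $y$ is a state of sort $i$
of any $\SF$-coalgebra. By \eqref{eq:fin} and injectivity of
$\langle\sigma,\zeta\rangle$, the element $\sem{d(y)}$ is determined by $d$ and
$\sem{y}$. So $d(\sem{y}):=\sem{d(y)}$ defines operators on the sets $F_i$. They
inherit the equations of an algebra, giving an algebra $\F$ for which every
$\sem{-}$ is a homomorphism.

Now $\zeta\sem{y}=\sem{\gamma(y)}$ is saturated by Lemma~\ref{lem:comm}(1), and
\eqref{eq:fin} says that $\zeta:\F\to\SF(\F)$ is a homomorphism. Hence
$\langle\F,\zeta\rangle$ is an $\SF$-coalgebra and each $\sem{-}$ is an
$\SF$-morphism into it. Any $\SF$-morphism into $\langle\F,\zeta\rangle$ is also
a $\BF$-morphism into $Z$, so it equals $\sem{-}$.
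\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Each $\alpha(p)=\up\beta(p)$ is saturated, and it is countable because $\C$ is
countable and each state has countably many moves. By \eqref{eq:alpha},
$\alpha:\X\to\SF(\X)$ is a homomorphism.

(a)$\Rightarrow$(b). Let $R$ be a saturated bisimulation, $pRq$ and
$(c,o,p')\in\beta(p)$. Then $c(p)\tr{o}p'$ and $c(p)\,R\,c(q)$. So there is
$(c,o,q')\in\alpha(q)=\up\beta(q)$ with $p'Rq'$, and $R$ is a symbolic
bisimulation.

(b)$\Rightarrow$(c). Let $R$ be a symbolic bisimulation, and let $\pi:\X\to\Y$
be the quotient by the least congruence containing $R$. If $pRq$, the
bisimulation condition gives $\pi[\beta(p)]\subseteq\pi[\alpha(q)]$. By
Lemma~\ref{lem:comm}(1),
\[
  \pi[\alpha(p)]=\up\pi[\beta(p)]\subseteq\up\pi[\alpha(q)]=\pi[\alpha(q)],
\]
and equality follows by symmetry of $R$. So the kernel of the homomorphism
$\alpha;\SF(\pi)$ is a congruence containing $R$. Hence
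$\alpha;\SF(\pi)=\pi;\gamma$ for a homomorphism $\gamma:\Y\to\SF(\Y)$. That is,
$\pi$ is an $\SF$-morphism, and it identifies all pairs in $R$.

(c)$\Rightarrow$(a). The kernel of an $\SF$-morphism $h$ is symmetric and closed
under contexts. If $h(p)=h(q)$ and $p\tr{o}p'$, then
$(id,o,h(p'))\in h[\alpha(p)]=h[\alpha(q)]$. So $q\tr{o}q'$ for some $q'$ with
$h(q')=h(p')$, and the kernel is a saturated bisimulation.
\end{proof}

\section{Proofs of Section~\ref{sec:norm}}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Let $t\in\min\up A$ and choose $a\in A$ with $a\vdash t$. Minimality of $t$
gives $a\equiv t$ and $a\in\min A$, so $t\in\norm(A)$. Conversely, let
$t\equiv a$ with $a\in\min A$. Then $t\in\up A$. If some $u\in\up A$ had
$u\prec t$, any $b\in A$ with $b\vdash u$ would satisfy $b\prec a$, which is
impossible. So $t\in\min\up A$.

If $A$ is normalized, then $\min\up A=\norm(A)=A$. If $U$ is saturated, then $U$
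is closed under $\equiv$, and so is $\min U$; hence $\min U$ is normalized. By
well-foundedness, a strict descent within $U$ from any $t\in U$ ends at an
element of $\min U$, and this element derives $t$. Hence $\up\min U=U$.
\end{proof}

\section{Proofs of Section~\ref{sec:iso}}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By Lemma~\ref{lem:order}, $\norm$ agrees with $\min$ on saturated sets. Since
$\up$ and $\min$ preserve countability, $\sat$ and $\norm$ are mutually inverse
bijections between the carriers of $\NF(\Y)$ and $\SF(\Y)$. For normalized $A$,
equation \eqref{eq:d} and Lemmas~\ref{lem:order} and~\ref{lem:comm}(1) give
\begin{align*}
  d_{\NF}(A)&=\norm(d^{-1}(\up A))=\norm(d_{\SF}(\up A)),\\
  \NF(h)(A)&=\min\up h[A]=\min h[\up A]=\norm(\SF(h)(\up A)).
\end{align*}
In other words,
\[
  d_{\NF}=\sat;d_{\SF};\norm\qquad\text{and}\qquad
  \NF(h)=\sat;\SF(h);\norm .
\]
When such maps are composed, each inner pair $\norm;\sat$ cancels. So the algebra
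equations, the homomorphism property and the functor laws all pass from $\SF$
(Proposition~\ref{prop:functor}) to $\NF$. The first equality then says that the
two bijections are homomorphisms, and the second that they are natural.

Thus $\gamma\mapsto\gamma;\norm$ is a bijection between the $\SF$-coalgebra and
the $\NF$-coalgebra structures on $\Y$. By naturality,
$\gamma;\SF(h)=h;\gamma'$ holds if and only if
$\gamma;\norm;\NF(h)=h;\gamma';\norm$. So corresponding coalgebras have the same
morphisms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The isomorphism carries the final object of Proposition~\ref{prop:final} to a
final object of $\Coalg{\NF}$ and leaves final morphisms unchanged. The final
morphism from $\langle\X,\alpha\rangle$ factors through every $\SF$-morphism out
of $\langle\X,\alpha\rangle$. Its kernel is therefore the relation in
Proposition~\ref{prop:kernel}(c). That proposition identifies the kernel with
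$\sim^S$ and $\sim^{SYM}$; if only soundness of $T$ is given, apply it with
$\beta=\alpha$. Finally,
$\norm(\beta(p))=\min\up\beta(p)=\min\alpha(p)=\norm(\alpha(p))$.
\end{proof}

\end{document}
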